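\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cat}[1]{\mathsf{#1}}
\newcommand{\Bd}{\mathcal{B}}
\newcommand{\Cob}{\mathcal{C}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\id}{\mathrm{id}}

\title{Existence of equilibria, strict ergodic decompositions,\\ and recurrence for Markov kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a countable monoid of Markov kernels on a standard Borel space has an invariant probability measure. We assume no continuity, irreducibility, amenability or reference measure. This extends the theorem of Nadkarni and Becker--Kechris from Borel automorphisms to stochastic and non-invertible dynamics, and it appears to be new even for a single Markov chain.

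The method is an ergodic theorem in which no invariant measure appears. Our results are as follows.
\begin{itemize}
\item There is no invariant probability measure if and only if the constant $1$ is the pointwise limit of a bounded sequence of coboundaries, if and only if it has a countable paradoxical decomposition.
\item The supremum of the integrals of a nonnegative Borel function over all invariant measures equals a \emph{price} defined from the kernels alone. A bounded Borel function has integral zero for all invariant measures exactly when it is the pointwise limit of a bounded sequence of coboundaries.
\item Modulo the sets of price zero, the space of ergodic measures is both the limit and the colimit of the system, for all invariant measures at once.
\item Every Markov chain has either a bounded strict Lyapunov function or a probability measure satisfying Poincar\'e recurrence. This extends a theorem of Shelah and Weiss.
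\end{itemize}
\end{abstract}

\tableofcontents

\section{Introduction}

A stochastic dynamical system is a monoid acting on a measurable space by Markov kernels. An \emph{equilibrium} is a probability measure fixed by all of these kernels. Categorical probability \cite{Fri20} has produced a clean description of systems that come with an equilibrium. Building on the deterministic case \cite{MP22}, Ensarguet and Perrone \cite{EP23} fix an invariant measure $p$ and identify kernels that agree $p$-almost surely. They prove that the invariant $\sigma$-algebra is then both a limit and a colimit, and obtain from this an ergodic decomposition and an idempotent ``transition to equilibrium''. Their results hold up to $p$-null sets, convergence to the idempotent is left for later work, and the existence of $p$ is a hypothesis.

Behind that hypothesis is one of the oldest questions of the subject: \emph{when is there an equilibrium at all?} For Markov kernels, the known answers use additional structure. One can assume continuity and compactness, as Krylov and Bogolyubov did; see \cite{HL95,HL03}, and \cite{Att26} for a recent weakening of the Feller property. One can assume irreducibility and use drift conditions \cite{MT93}. Or one can choose a reference measure and ask for an invariant measure absolutely continuous with respect to it \cite{Kre85,BCR15}. A criterion of the last kind excludes an equilibrium only once it has been tested on every reference measure.

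Without additional structure, the answer is known for invertible deterministic dynamics. Nadkarni \cite{Nad90} proved that a Borel automorphism has no invariant probability measure exactly when it is compressible. Becker and Kechris \cite{BK96} extended this to group actions, where the condition amounts to a countable paradoxical decomposition. Miller \cite{Mil20} extended it to Borel cocycles, and Chen \cite{Che18} developed it into a duality between measures and equidecomposition types. These arguments rearrange points inside countable orbits. A Markov kernel has no such orbits: its transitions may be diffuse and mutually singular, and without a measure it has no Bayesian inverse.

In this work we answer the question for every countable monoid of Markov kernels on a standard Borel space $X$. For a single kernel $P$, we show that the following conditions are equivalent.
\begin{itemize}
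\item $P$ has no stationary distribution.
\item There are bounded Borel functions $V_n$ such that the drifts $PV_n-V_n$ are uniformly bounded and converge to $1$ at every point.
\item There is a Borel function $W:X\to\N$ such that for every $n$,
\[
\lim_{k\to\infty}\ \sup_{x\in X}\ \frac1k\sum_{i<k}P^i(\{W\le n\}\,|\,x)\ \le\ \frac12 .
\]
\end{itemize}
A separation argument would give only a net of drifts converging against every measure, which restates the problem. The content of the theorem is that one sequence, tested at points, is enough. It follows from an exact duality between invariant measures and sequences of drifts. The analogous duality for a general linear equation between measures is false (Example~\ref{ex:pair}).

As in Nadkarni's work, we first prove an ergodic theorem outside a $\sigma$-ideal defined by the dynamics, and then read off the measures from the limits. In place of rearrangements of points we use a preorder on functions (Definition~\ref{def:pays}). It is transitive and countably additive, and Hopf's maximal lemma supplies its basic instances. The resulting $\sigma$-ideal also removes the measure $p$ from the limit--colimit theorem of \cite{EP23}. Ergodic decompositions valid for all invariant measures at once are classical \cite{Far62,Var63,Dyn78}. What we add to them is a description of the exceptional sets that does not mention measures.

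Finally, we separate recurrence from transience in the same generality, extending a theorem of Shelah and Weiss \cite{SW82} on Borel automorphisms. Together, the two results divide all Markov chains on standard Borel spaces into transient, null and positive ones, with a witness for each case.

\subsubsection*{Outline}
\begin{itemize}
\item Section~\ref{sec:price} defines prices and negligible sets, and gives the rules for comparing prices.
\item Section~\ref{sec:main} contains the main results: the ergodic theorem (Theorem~\ref{thm:ergodic}), the duality (Theorem~\ref{thm:duality}), the description of limits of coboundaries (Theorem~\ref{thm:coboundary}), the existence criterion (Theorem~\ref{thm:existence}), the limit--colimit theorem (Theorem~\ref{thm:strict}) and the recurrence criterion (Theorem~\ref{thm:recurrence}).
\item Section~\ref{sec:examples} specializes these to Markov chains, semigroups and Gibbs measures, and shows by examples which parts cannot be improved.
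\item Appendix~\ref{sec:appendix} lists the standard facts that we use.
\end{itemize}

\section{The price construction}\label{sec:price}

We write $k(B|x)$ for a Markov kernel. It acts on functions by $kf(x)=\int f(y)\,k(dy|x)$ and on measures by $\mu k(B)=\int k(B|x)\,\mu(dx)$, and we put $\mu(f)=\int f\,d\mu$. Juxtaposition of kernels is their product as operators on functions. The symbol $\circ$ is composition in the category $\cat{Stoch}$ of measurable spaces and Markov kernels, so that $kl=l\circ k$. The bounded measurable real functions on $X$ form a Banach space $\Bd(X)$ under the supremum norm, with positive cone $\Bd_+(X)$. Inequalities and limits of functions hold at every point unless we say otherwise.

\subsection{Dynamical systems and coboundaries}

Throughout Sections~\ref{sec:price} and~\ref{sec:main}, $M$ is a countable monoid and $D:M\to\cat{Stoch}$ is a dynamical system on a nonempty measurable space $X$. We denote the kernel $D(m)$ by $m$. A measure $\mu$ is \emph{invariant} if $\mu m=\mu$ for all $m\in M$. The set of invariant probability measures, which may be empty, is denoted by $\Inv$.

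Fix a nonempty generating set $M_0\subseteq M$ and weights $w_m>0$ with sum $1$, and put
\[
P=\sum_{m\in M_0}w_m\,m,\qquad S_n=\sum_{i=0}^{n-1}P^i,\qquad A_n=\frac1n S_n .
\]
For a Markov chain, that is for $M=\N$, we take $P$ to be the transition kernel. In general a measure fixed by $P$ need not be invariant.

A measurable set $Y$ is \emph{absorbing} if $m(Y|x)=1$ for all $x\in Y$ and $m\in M$. Equivalently, $P(Y|x)=1$ for all $x\in Y$. If $\mu\in\Inv$ and $Y$ is absorbing, then the restriction $\mu_Y=\mu(\cdot\cap Y)$ is invariant. Indeed, $\mu_Ym$ is at most $\mu$, is carried by $Y$, and has total mass $\mu(Y)$.

\begin{definition}
A \emph{coboundary} is a finite sum $\sum_i(m_iV_i-V_i)$ with $m_i\in M$ and $V_i\in\Bd(X)$. Let $\Cob$ be the space of coboundaries and $\overline\Cob$ its uniform closure. For $f,g\in\Bd(X)$ we write $f\lesssim g$ if $f\le g+c$ for some $c\in\overline\Cob$.
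\end{definition}

Note that $PV-V\in\overline\Cob$ for $V\in\Bd(X)$. The relation $\lesssim$ is a preorder, compatible with sums and positive multiples. If $f\lesssim g$ then $\mu(f)\le\mu(g)$ for every $\mu\in\Inv$.

\begin{definition}
An \emph{approximation} of a measurable function $F:X\to[0,\infty]$ is a sequence $f_n\in\Bd_+(X)$ increasing to $F$. The \emph{price} of $F$ is
\[
\pi(F)=\inf\{a\ge0 : F\text{ has an approximation with }f_n\lesssim a\text{ for all }n\}\in[0,\infty].
\]
A measurable set $N$ is \emph{negligible} if $\pi(1_N)=0$. A statement holds \emph{quasi-everywhere} (q.e.) if it holds outside a negligible set.
\end{definition}

One can think of $f(x)$ as an amount of money held at the state $x$, and of a coboundary as a transfer of money along the dynamics. Then $\pi(F)$ is the uniform endowment needed to bring the holdings up to $F$ in the limit, with no state ever in debt. The definition is in the spirit of the outer measures of game-theoretic probability \cite{Vov12}, with coboundaries in the role of trading gains.

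\begin{lemma}\label{lem:price}
The price has the following properties.
\begin{enumerate}
\item It is monotone, $\pi(tF)=t\pi(F)$ for $0<t<\infty$, and $\pi(1)\le1$.
\item $\pi(\sum_jF_j)\le\sum_j\pi(F_j)$ for countable sums.
\item $\mu(F)\le\pi(F)$ for all $\mu\in\Inv$.
\item The negligible sets form a $\sigma$-ideal $\mathcal N$, and $\pi(F)=0$ if and only if $\{F>0\}\in\mathcal N$. Functions that agree q.e.\ have the same price.
\end{enumerate}
\end{lemma}
\begin{proof}
If $G\le F$ and $(f_n)$ approximates $F$, then $(f_n\wedge G)$ approximates $G$. The rest of (1) is clear. If $(f_{j,n})_n$ approximates $F_j$ for each $j$, then $(\sum_{j\le n}f_{j,n})_n$ approximates $\sum_jF_j$, which gives (2). Monotone convergence gives (3). For (4), use (1) and (2) together with the inequalities $F\le\sum_{j=1}^\infty1_{\{F>0\}}$ and $1_{\{F>0\}}\le\sum_{j=1}^\infty F$.
\end{proof}

\subsection{Comparing prices}

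We will need to perform one infinite sequence of transfers after another. This cannot be done by a diagonal argument, since a pointwise limit of pointwise limits is in general not a single pointwise limit. We avoid the difficulty by requiring the second sequence to work however slowly the first one delivers.

\begin{definition}\label{def:pays}
Let $F,G:X\to[0,\infty]$ be measurable. We say that $F$ \emph{pays for} $G$, and write $G\prec F$, if for every approximation $(f_n)$ of $F$ there is an approximation $(g_n)$ of $G$ with $g_n\lesssim f_n$ for all $n$.
\end{definition}

\begin{lemma}\label{lem:rules}
The relation $\prec$ satisfies the following rules.
\begin{enumerate}
\item It is transitive, and $G\prec F$ implies $\pi(G)\le\pi(F)$.
\item If $G\le F$ then $G\prec F$.
\item $mF\prec F$ for all $m\in M$, and $PF\prec F$.
\item If $F_j\in\Bd_+(X)$ and $G_j\prec F_j$ for $j\ge1$, then $\sum_jG_j\prec\sum_jF_j$.
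\item Let $f,g\in\Bd_+(X)$. Suppose that whenever $g(x)>0$ there is $k\ge1$ with $A_kg(x)<A_kf(x)$. Then $g\prec f$.
\end{enumerate}
\end{lemma}

Rule (5) is a form of Hopf's maximal lemma, and the computation in its proof is Garsia's \cite{Gar65}.

\begin{proof}
Rule (1) is immediate from the definitions. For (2) take $g_n=f_n\wedge G$. For (3) take $g_n=mf_n$ or $g_n=Pf_n$.

For (4), let $(f_n)$ approximate $\sum_jF_j$ and put
\[
f_{j,n}=F_j\wedge\Big(f_n-\sum_{i<j}F_i\Big)^+ .
\]
Then $(f_{j,n})_n$ approximates $F_j$, and $\sum_{j\le n}f_{j,n}=f_n\wedge\sum_{j\le n}F_j\le f_n$. Choose approximations $(g_{j,n})_n$ of $G_j$ with $g_{j,n}\lesssim f_{j,n}$. The functions $g_n=\sum_{j\le n}g_{j,n}$ approximate $\sum_jG_j$ and satisfy $g_n\lesssim f_n$.

For (5), let $(f_n)$ approximate $f$. With $S_0=0$, put
\[
W_n=\max_{0\le k\le n}S_k(f_n-g),\qquad B_n=\{W_n>0\}.
\]
The sets $B_n$ increase. By the hypothesis and monotone convergence, their union contains $\{g>0\}$. So $g_n=g1_{B_n}$ approximates $g$. For $1\le k\le n$ we have
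\[
S_k(f_n-g)=f_n-g+PS_{k-1}(f_n-g)\le f_n-g+PW_n .
\]
Hence $W_n\le f_n-g+PW_n$ on $B_n$. Outside $B_n$ we have $W_n=0\le f_n+PW_n$. Together these say that $g_n\le f_n+(PW_n-W_n)$, so $g_n\lesssim f_n$.
\end{proof}

\subsection{Harmonic functions}

A function $h\in\Bd(X)$ is \emph{subharmonic} if $Ph\ge h$ and \emph{superharmonic} if $Ph\le h$. Under an invariant measure, harmonic functions are almost surely constant along the dynamics, although they need not be so at every point \cite[Section~3.1]{EP23}. The usual variance argument shows that the exceptional set is negligible.

\begin{lemma}\label{lem:invariance}
Let $N$ be negligible, and let $h_1,h_2,\dots\in\Bd(X)$ be countably many functions, each subharmonic or superharmonic. There is an absorbing set $Y\subseteq X\setminus N$ with negligible complement such that for every $x\in Y$ the set
\[
Y_x=\{y\in Y: h_j(y)=h_j(x)\text{ for all }j\}
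\]
is absorbing.
\end{lemma}
\begin{proof}
After changing signs and adding constants, we may assume $Ph_j\ge h_j\ge0$. Put $\sigma_j(x)=\int(h_j(y)-h_j(x))^2\,P(dy|x)$. Then
\[
0\le\sigma_j=P(h_j^2)-2h_j\,Ph_j+h_j^2\le P(h_j^2)-h_j^2 .
\]
So $\sigma_j\lesssim0$, and $N_0=N\cup\bigcup_j\{\sigma_j>0\}$ is negligible. Define $N_{k+1}=\{P1_{N_k}>0\}$. These sets are negligible by induction, since $\pi(P1_{N_k})\le\pi(1_{N_k})$. Let $Y$ be the complement of $\bigcup_kN_k$. For $x\in Y$ we have $P(N_k|x)=0$ for all $k$ and $\sigma_j(x)=0$ for all $j$. Hence $P(Y_x|x)=1$. Since $Y_y=Y_x$ for $y\in Y_x$, both $Y$ and $Y_x$ are absorbing.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{The ergodic theorem without a measure}

In this subsection $X$ is any measurable space. For $f\in\Bd(X)$ put
\[
f^*=\limsup_nA_nf,\qquad f_*=\liminf_nA_nf .
\]
Since $PA_nf-A_nf\to0$ uniformly, Fatou's lemma shows that $f^*$ is subharmonic and $f_*$ is superharmonic.

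\begin{theorem}\label{thm:ergodic}
Let $f\in\Bd(X)$.
\begin{enumerate}
\item $A_nf\to f^*$ q.e.
\item $(mf)^*=f^*=m(f^*)$ q.e., for every $m\in M$.
\item If $f_j\in\Bd(X)$ increase to $f$, then $f_j^*$ increase to $f^*$ q.e.
\end{enumerate}
\end{theorem}

Convergence, invariance and countable additivity all come from one inequality.

\begin{lemma}\label{lem:key}
Let $f,f_1,f_2,\dots\in\Bd_+(X)$ and $m_1,m_2,\dots\in M$, and suppose $f\le\sum_jm_jf_j$. Then $f^*\le\sum_j(f_j)_*$ q.e.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:invariance} to $f^*$ and all the $(f_j)_*$ to get a set $Y$. It suffices to show, for rationals $0<a<b$, that
\[
B=\Big\{x\in Y:\ \sum_j(f_j)_*(x)<a\ \text{ and }\ b<f^*(x)\Big\}
\]
is negligible. For $x\in B$, the absorbing set $Y_x$ is contained in $B$, and each $(f_j)_*$ is constant on it. So for $x\in B$, $m\in M$ and $u\in\Bd(X)$,
\begin{equation}\label{eq:local}
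m(u1_B)(x)=mu(x),\qquad A_k(u1_B)(x)=A_ku(x),\qquad A_k\big((f_j)_*\big)(x)=(f_j)_*(x).
\end{equation}
Let $0<\varepsilon<b-a$. We claim that
\[
b1_B\ \prec\ f1_B\ \le\ \sum_jm_j(f_j1_B)\ \prec\ \sum_jf_j1_B\ \prec\ \sum_j\big((f_j)_*+\varepsilon2^{-j}\big)1_B\ \le\ (a+\varepsilon)1_B .
\]
We check this using \eqref{eq:local} and the rules of Lemma~\ref{lem:rules}. The first step is rule (5), since at each $x\in B$ some average $A_kf(x)$ exceeds $b$. The second is the hypothesis. The third is rules (3) and (4). The fourth is rules (5) and (4), since for each $j$ and $x\in B$ some average $A_kf_j(x)$ is less than $(f_j)_*(x)+\varepsilon2^{-j}$. The last holds by the definition of $B$.

It follows that $b\,\pi(1_B)\le(a+\varepsilon)\,\pi(1_B)$. As $\pi(1_B)\le1$, we get $\pi(1_B)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ergodic}]
Adding a constant, we may assume $f\ge0$. Lemma~\ref{lem:key}, applied to $f\le f$, gives $f^*\le f_*$ q.e., which is (1). In particular $f\mapsto f^*$ is linear up to negligible sets.

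Applied to $mf\le mf$, the lemma gives $(mf)^*\le f^*$ q.e. Replacing $f$ by $\|f\|-f$ gives the opposite inequality. The equality $m(f^*)=f^*$ holds q.e.\ by Lemma~\ref{lem:invariance}. This proves (2).

For (3), apply the lemma to $f-f_1=\sum_j(f_{j+1}-f_j)$ to get $f^*\le\lim_jf_j^*$ q.e. The opposite inequality is clear.
\end{proof}

\subsection{Duality}

From here to the end of Section~\ref{sec:main}, $X$ is a standard Borel space.

\begin{theorem}\label{thm:duality}
For every Borel function $F:X\to[0,\infty]$,
\[
\pi(F)=\sup_{\mu\in\Inv}\mu(F),
\]
where the empty supremum is $0$. In particular, a Borel set is negligible if and only if it is null for every invariant probability measure.
\end{theorem}

The invariant measures needed in the proof come from the limits in the ergodic theorem.

\begin{lemma}\label{lem:kernel}
There is a Markov kernel $e:X\to X$ such that $ef=f^*$ q.e.\ for each $f\in\Bd(X)$, and $e(\cdot|x)\in\Inv$ for quasi-every $x$.
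\end{lemma}
\begin{proof}
By the Borel isomorphism theorem we may regard $X$ as a compact zero-dimensional metrizable space. Its clopen sets form a countable algebra $\mathcal A$, which generates the Borel sets. Outside one negligible set, the limits $\lim_nA_n1_U(x)$ exist for all $U\in\mathcal A$. They define a finitely additive probability measure on $\mathcal A$. By compactness it is countably additive, so it extends to a Borel probability measure $e(\cdot|x)$. On the exceptional set put $e(\cdot|x)=\delta_x$. The monotone class theorem shows that $e$ is a kernel.

Consider the Borel sets $U$ with $e1_U=(1_U)^*$ q.e. This class contains $\mathcal A$. By Theorem~\ref{thm:ergodic} it is closed under complements and increasing unions, so it contains every Borel set. Linearity and uniform approximation give $ef=f^*$ q.e.\ for all $f\in\Bd(X)$.

For $m\in M$ and $U\in\mathcal A$ we now have $em1_U=(m1_U)^*=(1_U)^*=e1_U$ q.e. There are only countably many pairs $(m,U)$, so $e(\cdot|x)$ is invariant for quasi-every $x$.
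\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
Let $a$ be the supremum. By Lemma~\ref{lem:price} we only need to show $\pi(F)\le a$ when $a<\infty$. Write $F=\sum_jf_j$ with $f_j\in\Bd_+(X)$. Outside a negligible set $N$ we have $e(\cdot|x)\in\Inv$ and $(f_j)_*=ef_j$ for all $j$, and hence $\sum_j(f_j)_*=eF\le a$. Let $Y$ be given by Lemma~\ref{lem:invariance} for $N$ and the $(f_j)_*$. As in the proof of Lemma~\ref{lem:key}, rules (5) and (4) give, for $\varepsilon>0$,
\[
F1_Y=\sum_jf_j1_Y\ \prec\ \sum_j\big((f_j)_*+\varepsilon2^{-j}\big)1_Y\ \le\ a+\varepsilon .
\]
Therefore $\pi(F)=\pi(F1_Y)\le a+\varepsilon$.
\end{proof}

\subsection{Limits of coboundaries}

For a continuous map of a compact metric space, a continuous function has integral zero for all invariant measures exactly when it is a uniform limit of continuous coboundaries. This is a direct consequence of the Hahn--Banach theorem. Here is the counterpart for Borel functions and Borel kernels.

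\begin{theorem}\label{thm:coboundary}
A function $f\in\Bd(X)$ satisfies $\mu(f)=0$ for all $\mu\in\Inv$ if and only if it is the limit, at every point, of a uniformly bounded sequence of coboundaries.
\end{theorem}

We approach $f$ from above and from below, and then insert coboundaries in between. The first step uses the filling scheme of Chacon and Ornstein; see \cite{Kre85}.

\begin{lemma}\label{lem:onesided}
Let $f\in\Bd(X)$ satisfy $\mu(f)\ge0$ for all $\mu\in\Inv$. Then there are $h_n\in\Bd(X)$ decreasing to $f$ with $0\lesssim h_n$.
\end{lemma}
\begin{proof}
Put $V_0=0$ and $V_{n+1}=(f+PV_n)^+$. These functions increase to some $V:X\to[0,\infty]$ with $V=(f+PV)^+$. The functions
\[
g_n=V_{n+1}-PV_n=\max(f,-PV_n)
\]
lie between $f$ and $\|f\|$, and decrease to $g=\max(f,-PV)$. Since $g_n\ge V_n-PV_n$, we have $0\lesssim g_n$.

We first show that $g=f$ q.e. As $PV\le V+\|f\|$, the set $J=\{V<\infty\}$ is absorbing and each $P^kV$ is finite on it. Outside $J$ we have $PV=\infty$, so $g=f$. On $J$ we have $g=V-PV$, so $S_kg=V-P^kV\le V$. Let $\mu\in\Inv$. Its restriction $\mu_J$ is invariant, and therefore
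\[
0\le\mu_J(f)\le\mu_J(g)=\mu_J(A_kg)\le\mu_J\big(\|f\|\wedge(V/k)\big).
\]
The right side tends to $0$ as $k\to\infty$. Thus $g=f$ almost everywhere for every $\mu\in\Inv$, and $\{g>f\}$ is negligible by Theorem~\ref{thm:duality}. By Lemma~\ref{lem:invariance} there is an absorbing set $Y\subseteq\{g=f\}$ whose complement $N$ is negligible.

It remains to correct $g_n$ on $N$ without changing it on $Y$. Let $X'=N\sqcup\{\partial\}$, and let $q:X\to X'$ be the identity on $N$ and send $Y$ to $\partial$. Define kernels $m'$ on $X'$ by letting $m'(\cdot|x)$ be the image of $m(\cdot|x)$ under $q$ for $x\in N$, and $m'(\cdot|\partial)=\delta_\partial$. Since $Y$ is absorbing, $(m'u)\circ q=m(u\circ q)$ for $u\in\Bd(X')$. So the $m'$ form a dynamical system. Its coboundaries vanish at $\partial$ and pull back to coboundaries on $X$.

Let $\mu'$ be an invariant probability measure on $X'$. For Borel $U\subseteq N$ we have $\mu'(U)=\int_Nm(U|x)\,\mu'(dx)$. Taking $U=N$ shows that $m(Y|x)=0$ for $\mu'$-almost all $x\in N$. So the restriction of $\mu'$ to $N$ is a finite invariant measure on $X$. It is carried by a negligible set, so it is zero.

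By Theorem~\ref{thm:duality} on $X'$, the function $\infty\cdot1_N$ therefore has an approximation $(u_n)$ with $u_n\lesssim1$. Both $u_n$ and all uniform limits of coboundaries vanish at $\partial$, so in fact $u_n\lesssim1_N$. Pulling back gives $u_n\circ q\lesssim1_N$ on $X$. Now put
\[
h_n=\max(f,\ g_n+1_N-u_n\circ q).
\]
These functions are bounded, decrease with $n$, and satisfy $0\lesssim h_n$. They converge to $f$ on $Y$ because $g_n\to f$ there, and on $N$ because $u_n\to\infty$ there.
\end{proof}

\begin{lemma}\label{lem:sandwich}
Let $g\le h$ in $\Bd(X)$, with $g\lesssim0\lesssim h$. For every $\delta>0$ there is $c\in\Cob$ with $g-\delta\le c\le h+\delta$.
\end{lemma}
\begin{proof}
Suppose not. Then the open convex set $\{u+v: g\le u\le h,\ \|v\|<\delta\}$ misses the subspace $\Cob$. By the Hahn--Banach theorem there is a nonzero bounded linear functional $\lambda$ that vanishes on $\Cob$ and satisfies $\lambda(u)\ge\delta\|\lambda\|$ whenever $g\le u\le h$.

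Write $\lambda=\lambda^+-\lambda^-$, where $\lambda^\pm(w)=\sup_{0\le v\le w}(\pm\lambda(v))$ for $w\ge0$. For $m\in M$, the functional $u\mapsto\lambda^+(mu)$ is positive and dominates $u\mapsto\lambda(mu)=\lambda(u)$. So it dominates $\lambda^+$. The difference is a positive functional vanishing on $1$, hence zero. Thus $\lambda^+$ and $\lambda^-$ vanish on $\overline\Cob$, and so $\lambda^+(g)\le0\le\lambda^-(h)$. But then
\[
\inf_{g\le u\le h}\lambda(u)=\lambda(g)-\lambda^-(h-g)=\lambda^+(g)-\lambda^-(h)\le0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coboundary}]
One direction is dominated convergence. For the other, apply Lemma~\ref{lem:onesided} to $f$ and $-f$. This gives bounded functions $g_n\uparrow f$ and $h_n\downarrow f$ with $g_n\lesssim0\lesssim h_n$. By Lemma~\ref{lem:sandwich} there are coboundaries $c_n$ with $g_n-1/n\le c_n\le h_n+1/n$. They lie between $g_1-1$ and $h_1+1$, and converge to $f$.
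\end{proof}

\subsection{Existence of equilibria}

We can now answer the question of the introduction.

\begin{theorem}\label{thm:existence}
For a countable monoid of Markov kernels on a standard Borel space $X$, and any $0<\varepsilon<1$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] There is no invariant probability measure.
\item[(b)] $X$ is an increasing union of Borel sets $X_n$ with $1_{X_n}\lesssim\varepsilon$.
\item[(c)] There are $u_n,v_n\in\Bd_+(X)$ such that each $u_n-v_n$ is a coboundary and, at every point,
\[
\sum_nu_n=1,\qquad\sum_nv_n=\infty .
\]
\item[(d)] The constant $1$ is the limit, at every point, of a uniformly bounded sequence of coboundaries.
\end{enumerate}
\end{theorem}

\begin{proof}
Integrating any of (b), (c), (d) against an invariant probability measure gives a contradiction, so each implies (a). Assume (a). Then (d) is Theorem~\ref{thm:coboundary} for $f=1$. By Theorem~\ref{thm:duality}, every nonnegative Borel function has price zero. For (b), take an approximation $(f_n)$ of $1$ with $f_n\lesssim\varepsilon/2$, and put $X_n=\{f_n>1/2\}$.

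For (c), take an approximation $(f_n)_{n\ge1}$ of the constant $\infty$ with $f_n\lesssim1/2$. Put $f_0=0$, $\delta_n=2^{-n-2}$ and $t_n=\sum_{k=1}^n\delta_k<1/4$. We construct $0=U_0\le U_1\le\cdots$ in $\Bd(X)$ such that
\begin{equation}\label{eq:paradox}
U_n\le\tfrac12+2t_n\qquad\text{and}\qquad U_n-f_n-t_n\in\Cob .
\end{equation}
Given $U_{n-1}$, let $g=f_{n-1}-f_n\le0$ and $h=g+\frac12+2t_{n-1}-U_{n-1}\ge g$. The function $h$ differs from $\frac12+t_{n-1}-f_n$ by a coboundary, so $0\lesssim h$. Lemma~\ref{lem:sandwich} gives $c\in\Cob$ with $g-\delta_n\le c\le h+\delta_n$. Set
\[
v_n=\delta_n-g,\qquad u_n=v_n+c,\qquad U_n=U_{n-1}+u_n .
\]
Then $u_n,v_n\ge0$ and \eqref{eq:paradox} holds for $n$. Thus $\sum_{n\ge1}u_n\le1$, while $\sum_{n\ge1}v_n\ge\lim_nf_n=\infty$. Finally, put $u_0=v_0=1-\sum_{n\ge1}u_n$.
\end{proof}

\begin{remark}
Suppose a countable group acts by Borel automorphisms with no invariant probability measure. By \cite{Nad90,BK96}, $X$ then contains infinitely many disjoint copies of itself, each obtained by translating countably many pieces. The indicators of the pieces and of their translates, together with the remainder, give (c). So for groups, (c) is the version of their theorem with functions in place of sets.
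\end{remark}

\subsection{Strict ergodic decompositions}

The category $\cat{PS(Borel)}$ used in \cite{EP23} needs a measure on each object. The following variant needs only a notion of null set.

\begin{definition}
The category $\cat{NS(Borel)}$ is given as follows.
\begin{itemize}
\item An object $(Z,\mathcal I)$ is a standard Borel space with a $\sigma$-ideal of Borel sets.
\item A morphism $(Z,\mathcal I)\to(Z',\mathcal I')$ is a Markov kernel $k$ such that $\{k1_B>0\}\in\mathcal I$ for all $B\in\mathcal I'$. Two such kernels are identified, written $k\simeq l$, if they agree outside a set in $\mathcal I$.
\end{itemize}
\end{definition}

The condition on morphisms makes composition well defined on equivalence classes. By Lemmas~\ref{lem:price} and~\ref{lem:rules}, $D$ acts on the object $(X,\mathcal N)$. Let $E$ be the set of \emph{ergodic} measures, meaning the extreme points of $\Inv$. It is a subset of the standard Borel space $\Prob X$ of probability measures on $X$. Put $s(B|\nu)=\nu(B)$ for $\nu\in E$.

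\begin{theorem}\label{thm:strict}
Suppose $X$ is not negligible. Then $E$ is a nonempty Borel set, and there is a Borel map $r:X\to E$ with the following properties, where $e_D=s\circ r$.
\begin{enumerate}
\item $r\circ s=\id_E$, so that $e_D$ is strictly idempotent. For each $f\in\Bd(X)$ we have $A_nf\to e_Df$ q.e.
\item In $\cat{NS(Borel)}$, the map $r:(X,\mathcal N)\to(E,\{\emptyset\})$ is a colimit of $D$, and the kernel $s:(E,\{\emptyset\})\to(X,\mathcal N)$ is a limit of $D$.
\item For each $f\in\Bd(X)$ there are uniformly bounded coboundaries $c_n$ such that $f+c_n\to e_Df$ at every point.
\end{enumerate}
\end{theorem}

Since $A_nf-f\in\overline\Cob$, part (3) says that allowing other coboundaries removes the exceptional set from the ergodic theorem altogether. The construction of $r$ follows the classical argument of Dynkin \cite{Dyn78}.

\begin{proof}
Let $\rho(x)=e(\cdot|x)$, with $e$ and $\mathcal A$ as in Lemma~\ref{lem:kernel}. Apply Lemma~\ref{lem:invariance} to the functions $(1_U)^*$ for $U\in\mathcal A$, after discarding the points where $\rho(x)\notin\Inv$ or where some $e1_U$ differs from $(1_U)^*$. We obtain a set $Y$ with negligible complement such that $\rho(Y)\subseteq\Inv$, and $Y\cap\{\rho\in T\}$ is absorbing for every Borel $T\subseteq\Prob X$.

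Let $\mu\in\Inv$. Its restriction $\mu^T$ to $\{\rho\in T\}$ is invariant. So for $f\in\Bd(X)$, dominated convergence gives
\begin{equation}\label{eq:barycenter}
\mu^T(f)=\lim_n\mu^T(A_nf)=\mu^T(ef).
\end{equation}
Take $f=1_{\{\rho\notin T\}}$, and let $T$ run through a countable algebra separating the points of $\Prob X$. We find that for $\mu$-almost every $x$, the measure $\rho(x)$ belongs to the Borel set
\[
E'=\{\nu\in\Inv:\nu(\{\rho=\nu\})=1\}.
\]
By Theorem~\ref{thm:duality}, $\rho\in E'$ q.e. In particular $E'$ is nonempty.

We check that $E'=E$. Equation \eqref{eq:barycenter} with $T=\Prob X$ says that $\mu=\int\rho\,d\mu$. If $\nu\in E'$ and $\mu\in\Inv$ is absolutely continuous with respect to $\nu$, this gives $\mu=\nu$. So $\nu$ is extreme. Conversely, let $\nu$ be extreme. Its restrictions $\nu^T$ are invariant, so each has mass $0$ or $1$. Hence $\rho$ is $\nu$-almost surely constant, and the constant is $\int\rho\,d\nu=\nu$.

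Let $r=\rho$ where $\rho\in E$, and let $r$ be a fixed element of $E$ elsewhere. Then (1) holds, and $\mu e_D=\mu$ for all $\mu\in\Inv$. Part (3) follows by applying Theorem~\ref{thm:coboundary} to $e_Df-f$.

For (2), note that $s$ is a morphism because invariant measures vanish on $\mathcal N$. We have $m\circ s=s$, and $r\circ m\simeq r$ because the fibres of $\rho$ in $Y$ are absorbing. Suppose $k:(X,\mathcal N)\to(Z,\mathcal I)$ satisfies $k\circ m\simeq k$ for all $m$. For Borel $B\subseteq Z$, the function $h=k1_B$ satisfies $Ph=h$ on an absorbing set with negligible complement. There $A_nh=h$, so $h=e_Dh$ q.e. Using countably many $B$ we get $k\simeq(k\circ s)\circ r$. Dually, suppose $l:(Z,\mathcal I)\to(X,\mathcal N)$ satisfies $m\circ l\simeq l$ for all $m$. Then $l(\cdot|z)\in\Inv$ outside a set in $\mathcal I$, and so $l\simeq s\circ(r\circ l)$. Both factorizations are unique because $r\circ s=\id_E$.
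\end{proof}

For each $p\in\Inv$, the kernel $s$ is a Bayesian inverse of $r$ relative to $p$. The last paragraph of the proof, read with $p$-null sets, shows that $(E,pr)$ is the limit and colimit found in \cite{EP23}. Thus one splitting $(r,s)$ serves for all $p$, and Theorem~\ref{thm:existence} describes the remaining case, in which $X$ is negligible.

\subsection{Transience and recurrence}

A chain without an equilibrium may still return to where it started. In this subsection $P$ is any Markov kernel on a standard Borel space $X$, and $(\xi_k)_{k\ge0}$ is the associated chain.

\begin{definition}
A Borel set $T$ is \emph{transient} if there is a superharmonic $V\in\Bd(X)$ with $PV<V$ on $T$. A probability measure $\mu$ is \emph{recurrent} if for every Borel set $B$ and $\mu$-almost every $x\in B$, the chain started at $x$ almost surely returns to $B$.
\end{definition}

Transient sets form a $\sigma$-ideal, as one sees by summing a convergent series of superharmonic functions. They are exactly the countable unions of Borel sets $B$ for which $\sum_kP^k1_B$ is bounded, called \emph{uniformly transient} in \cite{MT93}. For one direction use the sets $\{V-PV\ge1/j\}$, and for the other take $V=\sum_kP^k1_B$.

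\begin{theorem}\label{thm:recurrence}
A Borel set is transient if and only if it is null for every recurrent measure. In particular, either there is $V\in\Bd(X)$ with $PV<V$ everywhere, or there is a recurrent probability measure, and not both.
\end{theorem}

For a Borel set $B$, let $h_B(x)$ be the probability that the chain started at $x$ is in $B$ at some time $k\ge0$. Let $B^-=\{x\in B:Ph_B(x)<1\}$ be the set of points of $B$ from which return is not certain. The function $h_B$ is superharmonic and equals $1$ on $B$, so $B^-$ is transient.

\begin{lemma}\label{lem:poincare}
A probability measure is recurrent if and only if it vanishes on all transient sets.
\end{lemma}
\begin{proof}
Recurrence of $\mu$ means that $\mu(B^-)=0$ for all $B$, which gives one direction. Conversely, let $\mu$ be recurrent and let $V\in\Bd_+(X)$ be superharmonic. For rational $t>0$ put $B=\{PV<t<V\}$. Then $th_B\le V$ by fact~(A4) of the appendix, so $tPh_B\le PV<t$ on $B$. Hence $B=B^-$ and $\mu(B)=0$. These sets cover $\{PV<V\}$.
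\end{proof}

The next lemma builds a measure from a single recurrent point by repeated doubling. The doubling idea comes from the deterministic theory \cite{SW82}. Here randomized stopping times replace powers of a transformation, and superharmonic functions replace wandering sets.

\begin{lemma}\label{lem:point}
Let $P$ be a Feller kernel on a Polish space. Suppose that the chain started at $x$ almost surely returns to each neighbourhood of $x$. Then $\delta_x$ is a weak limit of recurrent measures.
\end{lemma}
\begin{proof}
Fix a compatible metric $d$. Starting from $x$, we have $\inf_{k\ge1}d(\xi_k,x)=0$ almost surely. In fact $\liminf_kd(\xi_k,x)=0$ almost surely. Otherwise the chain would have a last visit to $x$, at some time $k\ge0$, and afterwards stay at a distance bounded away from zero. By the Markov property this event has probability zero for each $k$.

\emph{Stopping near $x$.} Let $1\le L<N$ be integers and let $\delta>0$. Choose a continuous $\chi:X\to[0,1]$ that equals $1$ on the ball of radius $\delta/2$ around $x$ and vanishes outside the ball of radius $\delta$. Define kernels
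\[
Q_0=\id,\qquad Q_{i+1}f=\chi f+(1-\chi)\,PQ_if,\qquad H=P^LQ_{N-L}.
\]
So $H$ runs the chain, stops it with probability $\chi(\xi_k)$ at each time $L\le k<N$, and stops it at time $N$ in any case. The kernel $H$ is Feller. For fixed $L$, we can make $H(\cdot|x)$ as close to $\delta_x$ as we like in the weak topology, by taking $\delta$ small and then $N$ large. If $V$ is superharmonic, induction gives $P^iV\le Q_iV\le V$, and hence
\begin{equation}\label{eq:stopping}
P^NV\le HV\le P^LV .
\end{equation}

\emph{Doubling.} Fix $\eta>0$ and a complete metric $d_w$ for the weak topology on $\Prob X$. We choose kernels $H_n$ as above, with parameters $L_n<N_n$, where $L_0=1$ and $L_{n+1}=L_n+N_n$. Put $K_n=\frac12(\id+H_n)$, and
\[
\nu_{j,n}=\delta_xK_{n-1}K_{n-2}\cdots K_j\quad(j<n),\qquad\nu_{n,n}=\delta_x .
\]
Feller kernels act continuously on $\Prob X$. So, given $H_0,\dots,H_{n-1}$, we can choose $H_n$ with $\delta_xK_n$ so close to $\delta_x$ that $d_w(\nu_{j,n+1},\nu_{j,n})\le\eta2^{-n-1}$ for all $j\le n$. The limits $\nu_j=\lim_n\nu_{j,n}$ then exist. They satisfy $\nu_j=\nu_{j+1}K_j$ and $d_w(\nu_0,\delta_x)\le\eta$.

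\emph{The measure $\nu_0$ is recurrent.} Let $V\in\Bd(X)$ be superharmonic. We claim that
\[
2^nK_{n-1}\cdots K_0(V-PV)\le V-P^{L_n}V .
\]
For $n=0$ this is an equality. For the inductive step, apply \eqref{eq:stopping} to the superharmonic functions $V$ and $P^{L_n}V$:
\[
(\id+H_n)(V-P^{L_n}V)\le(V-P^{L_n}V)+(P^{L_n}V-P^{N_n+L_n}V)=V-P^{L_{n+1}}V .
\]
Integrating the claim against $\nu_n$ gives $0\le\nu_0(V-PV)\le2^{1-n}\|V\|$ for all $n$. So $\nu_0$ vanishes on every transient set, and it is recurrent by Lemma~\ref{lem:poincare}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recurrence}]
One direction is Lemma~\ref{lem:poincare}. Suppose the Borel set $T$ is not transient. By Lemma~\ref{lem:feller} we may give $X$ a Polish topology in which $T$ is open and $P$ is Feller. Let $(U_i)$ be a countable base. The set $\bigcup_iU_i^-$ is transient, so some $x\in T$ lies outside it. This point satisfies the hypothesis of Lemma~\ref{lem:point}. The measures $\nu$ with $\nu(T)>0$ form a weak neighbourhood of $\delta_x$, so one of them is recurrent.
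\end{proof}

\section{Further examples}\label{sec:examples}

\subsection{Markov chains and semigroups}

Let $P$ be a single kernel on a nonempty standard Borel space. The coboundaries are the functions $PV-V$. A stationary distribution is recurrent by Lemma~\ref{lem:poincare}, so Theorems~\ref{thm:existence} and~\ref{thm:recurrence} combine as follows.

\begin{corollary}
Exactly one of the following cases occurs.
\begin{itemize}
\item \emph{Transient:} there is $V\in\Bd(X)$ with $PV<V$ everywhere.
\item \emph{Null:} there is a recurrent measure, and there are $V_n\in\Bd(X)$ such that $PV_n-V_n$ is uniformly bounded and converges to $1$ everywhere.
\item \emph{Positive:} there is a stationary distribution.
\end{itemize}
\end{corollary}

For an irreducible chain on a countable set, this is the familiar classification. Next, define the \emph{upper density} of a Borel set by
\[
\bar d(B)=\lim_{k\to\infty}\sup_xA_k1_B(x).
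\]
The limit exists by subadditivity. Since $1_B-A_k1_B$ is a coboundary, $\bar d(B)<a$ implies $1_B\lesssim a$. Since $A_kc\to0$ uniformly for $c\in\overline\Cob$, the relation $1_B\lesssim a$ implies $\bar d(B)\le a$. So condition (b) takes the following form, with $W(x)=\min\{n:x\in X_n\}$.

\begin{corollary}\label{cor:density}
Let $0<\varepsilon<1$. The kernel $P$ has a stationary distribution if and only if every Borel function $W:X\to\N$ has a sublevel set of upper density greater than $\varepsilon$.
\end{corollary}

This is a Krylov--Bogolyubov theorem without topology. It asks for a weak form of tightness for one function $W$ at a time, and the starting point may depend both on $W$ and on the time horizon.

Continuous time reduces to this case. Let $(P_t)_{t\ge0}$ be a jointly measurable semigroup of Markov kernels. For $u,g\in\Bd(X)$, write $\mathcal Lu=g$ if $P_tu-u=\int_0^tP_sg\,ds$ for all $t$. The resolvent $R=\int_0^\infty e^{-t}P_t\,dt$ satisfies $\mathcal L(RV)=RV-V$, and it has the same invariant probability measures as the semigroup \cite[Proposition~2.3]{BCR15}. These measures integrate every $\mathcal Lu$ to zero. Applying Theorem~\ref{thm:existence} to $R$ gives the following.

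\begin{corollary}
The semigroup has no invariant probability measure if and only if $1$ is the pointwise limit of a uniformly bounded sequence of the form $\mathcal Lu_n$.
\end{corollary}

\begin{remark}
Theorems~\ref{thm:duality}, \ref{thm:coboundary} and~\ref{thm:existence} also hold for monoids of any cardinality acting by Feller kernels on a Polish space. The sets $\{\mu:\mu m=\mu\}$ are then closed in the second countable space $\Prob X$. So some countable submonoid has the same invariant measures, and its coboundaries suffice.
\end{remark}

\subsection{Gibbs measures and exchangeability}

Let $(\gamma_i)$ be Markov kernels on a standard Borel space $X$, indexed by a countable directed set, with $\gamma_j\gamma_i=\gamma_j$ for $i\le j$. The main example is a specification in statistical mechanics, indexed by finite volumes. Its Gibbs measures are the probability measures fixed by all the $\gamma_i$ \cite{Geo88}.

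\begin{corollary}
A Borel set $N$ is null for every probability measure fixed by all the $\gamma_i$ if and only if, for each $\varepsilon>0$, there are Borel sets $N_n$ increasing to $N$ and indices $j_n$ such that
\[
\gamma_{j_n}(N_n|x)\le\varepsilon\qquad\text{for all }n\text{ and all }x\in X .
\]
\end{corollary}
\begin{proof}
The condition is sufficient by integration. Conversely, apply Theorem~\ref{thm:duality} to the monoid generated by the $\gamma_i$. Take an approximation $(f_n)$ of $1_N$ with $f_n\lesssim\varepsilon/4$, and put $N_n=\{f_n>1/2\}$. Then $1_{N_n}\lesssim\varepsilon/2$, so $1_{N_n}\le\varepsilon+c_n$ for some $c_n\in\Cob$. Only finitely many $\gamma_i$ occur in $c_n$. If $j_n$ lies above all their indices, then $\gamma_{j_n}c_n=0$.
\end{proof}

Taking $N=X$ gives an existence criterion that does not assume quasilocality. \emph{A specification has no Gibbs measure if and only if the configuration space is an increasing union of events, each of which has probability at most $1/2$ in some finite volume under every boundary condition.}

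One can also let $\gamma_n$ permute the first $n$ terms of a sequence uniformly at random. By de Finetti's theorem, the corollary then describes the events that are null under every i.i.d.\ law. They are those that can be written, for each $\varepsilon$, as an increasing union of rejection regions of permutation tests of level $\varepsilon$.

\subsection{Counterexamples}

\begin{example}[The value $\varepsilon=0$ is not allowed]
Consider an irrational rotation of the circle, restricted to an invariant dense $G_\delta$ set $X$ of Lebesgue measure zero. By unique ergodicity of the rotation, $X$ carries no invariant probability measure. Suppose $X=\bigcup_nX_n$ with $X_n$ Borel. Some $X_n$ is comeager in an arc $I$, and some orbit in $X$ avoids the meager set $I\setminus X_n$. Equidistribution gives $\bar d(X_n)\ge|I|>0$.

Uniformly transient sets have upper density zero, so $X$ is not transient. Thus the sequence in condition (d) cannot be replaced by one strictly positive coboundary. See \cite{IM20} for stronger deterministic results of this kind.
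\end{example}

\begin{example}[General linear equations]\label{ex:pair}
Invariance is a special case of the equation $\mu k=\mu l$ for a parallel pair of kernels. One might expect the duality to hold for any pair, with the functions $lV-kV$ as coboundaries. It does not. Define $k,l:\{0,1,2,\dots\}\to\{a,b,c\}$ by
\[
k(\cdot|0)=\delta_a,\quad l(\cdot|0)=\delta_b,\qquad k(\cdot|n)=\delta_b,\quad l(\cdot|n)=(1-\tfrac1n)\delta_a+\tfrac1n\delta_c\quad(n\ge1).
\]
Comparing the masses at $c$ shows that a solution would have to be $\delta_0$, and $\delta_0$ is not a solution. On the other hand, every $u=lV-kV$ satisfies $\lim_nu(n)=-u(0)$. If $0\le f\le\varepsilon+u$, then $u(0)\le\varepsilon$ and so $f(0)\le2\varepsilon$. The point $0$ therefore has price at least $1/2$.
\end{example}

\begin{example}[Uncountable monoids]
Let $M$ be the monoid of Borel maps $[0,1]\to[0,1]$ that are the identity outside a meager set. Every probability measure is carried by a meager Borel set, and some element of $M$ sends that set to a point outside it. So there is no invariant probability measure. But every element of $\overline\Cob$ vanishes outside a meager set, so (b), (c) and (d) all fail by the Baire category theorem.
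\end{example}

A Borel automorphism with a recurrent measure has a nonzero $\sigma$-finite invariant measure, by the Glimm--Effros dichotomy. So does a Harris recurrent chain \cite{MT93}. Theorem~\ref{thm:recurrence} cannot be strengthened in this way.

\begin{example}[Recurrence without a $\sigma$-finite invariant measure]
Let $X$ be the Polish space of binary sequences $(x_1,x_2,\dots)$ with infinitely many ones. Put $\varepsilon_i=2^{-i-1}$ and $\beta_i=(1-\varepsilon_i)\delta_0+\varepsilon_i\delta_1$. One step of the chain finds the first $k$ with $x_k=1$, sets $x_k$ to $0$, and redraws $x_1,\dots,x_{k-1}$ independently with laws $\beta_1,\dots,\beta_{k-1}$. This kernel is Feller.

A step with $k\le n$ lowers $\sum_{i\le n}2^ix_i$. So steps with $k>n$ occur infinitely often, and each of them redraws the first $n$ digits. Hence the trajectory from any point is almost surely dense, and Lemma~\ref{lem:point} gives a recurrent measure.

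Now let $\lambda$ be a $\sigma$-finite invariant measure. Restrict it to the sequences beginning with $0^n$, and to those beginning with $0^{k-1}1$. Deleting these prefixes gives measures $\lambda_n$ and $\phi_k$. Put
\[
\psi_n=\sum_{k>n}\beta_{n+1}\otimes\dots\otimes\beta_{k-1}\otimes\delta_0\otimes\phi_k .
\]
By construction,
\[
\lambda_n=\delta_0\otimes\lambda_{n+1}+\delta_1\otimes\phi_{n+1},\qquad\psi_n=\delta_0\otimes\phi_{n+1}+\beta_{n+1}\otimes\psi_{n+1},
\]
and invariance says that $\lambda_0=\psi_0$. If $\lambda_n=\psi_n$, comparing first digits gives $\phi_{n+1}=\varepsilon_{n+1}\psi_{n+1}$ and then $\lambda_{n+1}=\psi_{n+1}$. By induction, $\phi_k=\varepsilon_k\lambda_k$ and $\lambda_{k-1}=(\delta_0+\varepsilon_k\delta_1)\otimes\lambda_k$ for all $k$. Both $\beta_i$ and $\delta_0$ are at most $\delta_0+\varepsilon_i\delta_1$, so the $k$-th term of $\psi_0$ is at most $\varepsilon_k\lambda$. Thus $\lambda=\psi_0\le\lambda/2$, which forces $\lambda=0$.
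\end{example}

\appendix

\section{A short review of standard Borel spaces}\label{sec:appendix}

We use the following standard facts. The numbers in brackets refer to \cite{Kec95}.
\begin{enumerate}
\item[(A1)] Standard Borel spaces of equal cardinality are isomorphic, and the uncountable ones have the cardinality of the continuum [15.6]. So each is isomorphic to a finite set, to a convergent sequence with its limit, or to the Cantor space.
\item[(A2)] A Polish topology can be refined to a Polish topology with the same Borel sets, so as to make a given Borel set open [13.1], or a given Borel map into a Polish space continuous [13.11]. An increasing sequence of such refinements generates a Polish topology with the same Borel sets [13.3].
\item[(A3)] If $X$ is Polish, so is $\Prob X$ with the weak topology [17.23]. Its Borel sets are generated by the maps $\nu\mapsto\nu(B)$ [17.24]. A map into $\Prob X$ is continuous exactly when the mass it assigns to each open set is lower semicontinuous [17.20]. For Borel $C\subseteq X\times\Prob X$, the map $\nu\mapsto\nu(\{x:(x,\nu)\in C\})$ is Borel [17.25].
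\item[(A4)] The hitting probability $h_B$ is the increasing limit of $h_0=1_B$ and $h_{n+1}=\max(1_B,Ph_n)$. It is therefore the least superharmonic function that dominates $1_B$.
\end{enumerate}

A kernel $P$ on a Polish space is \emph{Feller} if $x\mapsto P(\cdot|x)$ is weakly continuous. Equivalently, $P$ preserves bounded continuous functions.

\begin{lemma}\label{lem:feller}
Let $P$ be a Markov kernel on a standard Borel space $X$, and let $T\subseteq X$ be Borel. There is a Polish topology inducing the Borel structure of $X$ in which $T$ is open and $P$ is Feller.
\end{lemma}
\begin{proof}
Choose a compatible Polish topology $\tau_0$ in which $T$ is open. Given $\tau_n$, refine it to a compatible Polish topology $\tau_{n+1}$ that makes $x\mapsto P(\cdot|x)\in\Prob(X,\tau_n)$ continuous. Let $\tau$ be generated by all the $\tau_n$. Each $U\in\tau$ is an increasing union of sets $U_n\in\tau_n$. So $P(U|\cdot)=\sup_nP(U_n|\cdot)$ is lower semicontinuous for $\tau$, and $P$ is Feller by (A3).
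\end{proof}

\end{document}
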